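\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Span}[1]{\langle #1 \rangle}

\title{Euclidean area and the Birman exact sequence for $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Putman proved that the kernel of their Birman exact sequence for $\Aut(F_n)$ is finitely generated, but that its second rational homology contains infinitely many linearly independent abelian cycles, so it is not finitely presentable. We give short proofs of both statements. The kernel acts by isometries on the Euclidean plane, and under this action the $m$th abelian cycle becomes a parallelogram of area $\sin(m\theta)$. For a generic angle $\theta$, these areas are linearly independent over $\Q$.
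\end{abstract}

\section{Introduction}

Filling in punctures of a surface gives a map between mapping class groups, and the Birman exact sequence \cite{Birman} identifies its kernel with a surface braid group. Day and Putman \cite{DP} studied the corresponding map for automorphism groups of free groups. They found that its kernel is finitely generated but, unlike a braid group, is not finitely presentable. In this paper we explain this failure using the area of a parallelogram.

\paragraph{The Birman exact sequence.}
Let $F$ be the free group with basis $X \sqcup Y \sqcup Z$, where $|X|=n$, $|Y|=k$ and $|Z|=l$. Let $\cA_{n,k,l}$ be the group of automorphisms of $F$ that send each element of $Y \cup Z$ to a conjugate of itself. This group preserves the normal closure $N$ of $Y$, and its action on $F/N$ gives a split exact sequence
\[
1 \longrightarrow \cK_{n,k,l} \longrightarrow \cA_{n,k,l} \longrightarrow \cA_{n,0,l} \longrightarrow 1.
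\]
Thus $\cK_{n,k,l}$ consists of those $f \in \cA_{n,k,l}$ such that $f(w) \equiv w$ modulo $N$ for all $w \in F$.

\paragraph{Generators for the kernel.}
For distinct basis elements $v,w$ and $\epsilon=\pm1$, define automorphisms
\[
C_{v,w}\colon v \mapsto wvw^{-1} \qquad\text{and}\qquad M_{v^\epsilon,w}\colon v^\epsilon \mapsto wv^\epsilon,
\]
each fixing all basis elements other than $v$.

\begin{maintheorem}[Day--Putman]\label{thm:gen}
The finite set $S_K$ of automorphisms
\[
M_{x^{\pm1},y}, \quad C_{z,y}, \quad C_{y,v} \qquad (x \in X,\ y \in Y,\ z \in Z,\ v \in X \cup Y \cup Z,\ v \neq y)
\]
generates $\cK_{n,k,l}$.
\end{maintheorem}

\paragraph{The kernel is not finitely presentable.}
Suppose that $k \geq 1$ and $n+l \geq 2$. Fix $y \in Y$ and distinct $a,b \in X \cup Z$, and define elements of $\cK_{n,k,l}$ by
\[
g = C_{a,y}C_{b,y} \qquad\text{and}\qquad f_m = C_{y,a}^m C_{b,y} C_{y,a}^{-m} \quad (m \geq 1).
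\]
The automorphism $f_m$ conjugates $b$ by $a^mya^{-m}$ and fixes the other basis elements. It commutes with $g$. Indeed, both preserve $\Span{a,b,y}$ and fix the rest of the basis, and on $\Span{a,b,y}$ the map $g$ is conjugation by an element that $f_m$ fixes, namely $y$. The pair $(g,f_m)$ therefore gives a homomorphism $\Z^2 \to \cK_{n,k,l}$. The image of the fundamental class of $\Z^2$ is an \emph{abelian cycle} $\mu_m \in \HH_2(\cK_{n,k,l};\Q)$. Our main goal is a simple proof of the following theorem.

\begin{maintheorem}[Day--Putman]\label{thm:main}
For $k \geq 1$ and $n+l \geq 2$, the classes $\mu_1,\mu_2,\ldots$ are linearly independent. Hence $\HH_2(\cK_{n,k,l};\Q)$ is infinite dimensional, and $\cK_{n,k,l}$ has no finite presentation.
\end{maintheorem}

\paragraph{Comments on the proofs.}
The proof of Theorem \ref{thm:main} in \cite{DP} uses a Johnson crossed homomorphism to construct cup products on a subgroup of infinite index. It extends these to relative cochains using specially chosen coset representatives. It then sums their translates over the infinite quotient, after showing that this sum is locally finite. The result is one dual cocycle for each $\mu_m$.

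We replace all of this by one familiar cocycle, the signed area of a triangle. We construct an action of $\cK_{n,k,l}$ on $\C$ in which $g$ translates by $1$ and $f_m$ translates by $t^m$, where $t=e^{i\theta}$ is transcendental. The area of $\mu_m$ is then $\sin(m\theta)$, and the theorem follows. The only outside facts used are the standard complex for group homology and the finite dimensionality of $\HH_2$ for finitely presentable groups.

Theorem \ref{thm:gen} is deduced in \cite{DP} from the Jensen--Wahl presentation of $\cA_{n,k,l}$ and a table of eighteen conjugation formulas. We use only the generators from that presentation, and three short cases take the place of the table.

\paragraph{Fixing the boundary pointwise.}
Let $\cK'_{n,k,l}$ be the subgroup of $\cK_{n,k,l}$ that fixes every element of $Y \cup Z$. One more result of \cite{DP} can be read off from the same action.

\begin{maintheorem}[Day--Putman]\label{thm:alt}
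For $n,k \geq 1$ and $n+l \geq 2$, the space $\HH_1(\cK'_{n,k,l};\Q)$ is infinite dimensional. Hence $\cK'_{n,k,l}$ is not finitely generated.
\end{maintheorem}

\noindent
The paper \cite{DP} also computes the abelianization of $\cK_{n,k,l}$ and gives an infinite presentation for it. We do not revisit those two results.

\paragraph{Prior results.}
Collins and Gilbert \cite{CG} showed that $\cK_{0,1,2}$ is not finitely presentable. Pettet \cite{Pettet} proved that $\cK_{0,1,l}$ is finitely generated and that its integral homology is not finitely generated in degrees $2,\ldots,l$. Her homological argument, part of which she credits to Hatcher, uses a contractible complex of marked graphs. Our proof of Theorem \ref{thm:gen} follows the same plan as \cite{Pettet} and \cite{DP}: show that the proposed generators generate a normal subgroup.

The cycles $\mu_m$ come from \cite{DP}, and our action is a numerical specialization of the Johnson-type invariants constructed there. The representation of $F$ from which we build it is a variant of Magnus's representation by triangular matrices \cite{Magnus}. The area of a representation into the Euclidean group is a standard invariant; see, e.g., \cite{Ghazouani}. Finally, the image of our action contains the wreath product $\Z \wr \Z$, whose large second homology is a classical phenomenon going back to Hall \cite{Hall}. What is new here is the combination of these ideas into a direct proof.

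\paragraph{Outline and conventions.}
We construct the action in \S\ref{sec:action} and prove Theorems \ref{thm:main} and \ref{thm:alt} in \S\ref{sec:area}. The proof of Theorem \ref{thm:gen} is in \S\ref{sec:gen} and is independent of the other sections. Automorphisms and isometries are composed as functions. We abbreviate $\cA_{n,k,l}$ and $\cK_{n,k,l}$ to $\cA$ and $\cK$.

\section{An action on the plane}\label{sec:action}

Keep the elements $y,a,b$ fixed above. Let $G$ be the group of orientation-preserving isometries $\zeta \mapsto u\zeta+p$ of $\C$, where $|u|=1$. We call $u$ the \emph{linear part}. Conjugation by this isometry turns translation by $c$ into translation by $uc$.

Choose a transcendental number $t$ with $|t|=1$. One exists because the circle is uncountable. Define $R,T \in G$ by $R(\zeta)=t\zeta$ and $T(\zeta)=\zeta+1$, and define a homomorphism $\phi\colon F \to G$ by
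\[
\phi(s)=
\begin{cases}
R & \text{if $s \in X \cup Z$,}\\
T & \text{if $s=y$,}\\
1 & \text{if $s \in Y \setminus \{y\}$.}
\end{cases}
\]
Write $\lambda(w)$ for the linear part of $\phi(w)$. The homomorphism $\lambda$ is trivial on $N$, so $\lambda \circ f=\lambda$ for all $f \in \cK$.

Let $B=\Span{N,b}$. Since $\cK$ acts trivially on $F/N$, it preserves $B$. The next lemma says that on $B$, precomposing $\phi$ with an element of $\cK$ has the same effect as moving the plane by an isometry.

\begin{lemma}\label{lem:action}
For each $f \in \cK$, there is a unique $\Phi(f) \in G$ such that
\begin{equation}\label{eq:conj}
\phi(f(w))=\Phi(f)\,\phi(w)\,\Phi(f)^{-1}
\end{equation}
holds for $w=b$ and $w=y$. Equation \eqref{eq:conj} then holds for all $w \in B$, and $\Phi\colon \cK \to G$ is a homomorphism.
\end{lemma}

\begin{proof}
The isometry $\phi(f(b))$ has linear part $t \neq 1$, so it is a rotation about a unique point $p$. Since $f(y)$ is conjugate to $y$, the isometry $\phi(f(y))$ is translation by some $u$ with $|u|=1$. For $w=b$, equation \eqref{eq:conj} says that $\Phi(f)$ sends $0$ to $p$. For $w=y$, it says that $\Phi(f)$ has linear part $u$. The unique solution is therefore $\zeta \mapsto u\zeta+p$.

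The group $B$ is generated by $b$ and the conjugates of elements of $Y$, so to prove \eqref{eq:conj} on $B$ it remains to check these conjugates. If $w=vyv^{-1}$, then the left side is translation by $\lambda(f(v))u$ and the right side is translation by $u\lambda(v)$. These agree. If $w$ is conjugate to some $y' \in Y \setminus \{y\}$, then so is $f(w)$, and both sides are trivial.

Finally, for $f,f' \in \cK$ and $w \in B$ we have $f'(w) \in B$, so
\[
\phi(f(f'(w)))=\Phi(f)\,\phi(f'(w))\,\Phi(f)^{-1}=\Phi(f)\Phi(f')\,\phi(w)\,\Phi(f')^{-1}\Phi(f)^{-1}.
\]
Uniqueness gives $\Phi(ff')=\Phi(f)\Phi(f')$.
\end{proof}

Applying \eqref{eq:conj} to $b$ and $y$, we find that
\[
\Phi(C_{y,a})=R, \qquad \Phi(C_{b,y})=T, \qquad \Phi(C_{a,y})=1.
\]
Hence $\Phi(g)=T$ and $\Phi(f_m)=R^mTR^{-m}$. In other words,
\begin{equation}\label{eq:values}
\Phi(g)(\zeta)=\zeta+1 \qquad\text{and}\qquad \Phi(f_m)(\zeta)=\zeta+t^m.
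\end{equation}

\section{The groups $\cK_{n,k,l}$ are not finitely presentable}\label{sec:area}

We compute $\HH_*(\cK;\Q)$ with the standard complex \cite[\S II.3]{Brown}. Its $j$-chains are rational combinations of tuples $(\gamma_0,\ldots,\gamma_j)$ of elements of $\cK$, modulo simultaneous left multiplication. The boundary of a tuple is the alternating sum of the tuples obtained by omitting one entry. Cutting the torus into two triangles shows that $\mu_m$ is represented by the cycle
\[
(1,\,g,\,gf_m)-(1,\,f_m,\,gf_m).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The signed area of a triangle in $\C$ is
\[
\Delta(p_0,p_1,p_2)=\tfrac12 \Imag\bigl(\overline{(p_1-p_0)}\,(p_2-p_0)\bigr),
\]
and it is invariant under $G$. Setting $\beta(p,q)=\frac12\Imag(\bar pq)$, we have
\[
\Delta(p_0,p_1,p_2)=\beta(p_1,p_2)-\beta(p_0,p_2)+\beta(p_0,p_1).
\]
So for any four points, the alternating sum of the areas of the four triangles they span is zero. It follows that
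\[
(\gamma_0,\gamma_1,\gamma_2) \longmapsto \Delta\bigl(\Phi(\gamma_0)(0),\,\Phi(\gamma_1)(0),\,\Phi(\gamma_2)(0)\bigr)
\]
is well defined on $2$-chains and vanishes on boundaries. It thus induces a $\Q$-linear map $\alpha\colon \HH_2(\cK;\Q) \to \R$. By \eqref{eq:values},
\[
\alpha(\mu_m)=\Delta(0,1,1+t^m)-\Delta(0,t^m,1+t^m)=\Imag(t^m)=\frac{t^m-t^{-m}}{2i}.
\]
A nontrivial rational linear relation among the $\mu_m$ would therefore make $t$ a root of a nonzero Laurent polynomial over $\Q$. Since $t$ is transcendental, the $\mu_m$ are linearly independent.

A finitely presentable group has an Eilenberg--MacLane space with finite $2$-skeleton, so its second rational homology is finite dimensional. Hence $\cK$ is not finitely presentable.
\end{proof}

\begin{remark}
The conclusion also holds for any subgroup of $\cK$ that contains $g$ and all the $f_m$. One example is the subgroup acting trivially on the abelianization of $F$. For $l=0$, this recovers \cite[Theorem B]{DPTorelli}.
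\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Since $n \geq 1$, we may choose $b \in X$. Then $f_m \in \cK'_{n,k,l}$ for all $m$. If $f \in \cK'_{n,k,l}$, then $f(y)=y$, so $\Phi(f)$ has linear part $1$. Thus $\Phi$ restricts to a homomorphism from $\cK'_{n,k,l}$ to the group $(\C,+)$ of translations. By \eqref{eq:values}, its image contains the numbers $t^m$, which are linearly independent over $\Q$.
\end{proof}

\section{Generators for $\cK_{n,k,l}$}\label{sec:gen}

In this section $n,k,l \geq 0$ are arbitrary. We first set up a single notation for both kinds of generator. Let $E=X^{\pm1} \cup Y \cup Z$. For $e \in E$, write $|e|$ for the basis element underlying $e$, and let $F_e$ be the subgroup generated by the other basis elements. For $w \in F_e$, let $W_e(w)$ be the automorphism that is the identity on $F_e$ and sends
\[
e \mapsto we \quad\text{if $e \in X^{\pm1}$}, \qquad\qquad e \mapsto wew^{-1} \quad\text{if $e \in Y \cup Z$}.
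\]
Evaluating on $e$ and on $F_e$ gives two rules:
\begin{align}
W_e(w)\,W_e(w') &= W_e(w'w), \label{eq:mult}\\
\gamma\,W_e(w)\,\gamma^{-1} &= W_e(\gamma(w)) \qquad \text{if $\gamma \in \Aut(F)$ fixes $e$ and $\gamma(F_e)=F_e$.} \label{eq:nat}
\end{align}

Like \cite{DP}, we start from the known generators of $\cA$. They are part of the presentation of Jensen--Wahl \cite[\S 7]{JW}, which is based on work of McCool \cite{McCool}. See \cite[Theorem 4.1]{Wade} for an approach by folding.

\begin{theorem}[Jensen--Wahl]\label{thm:JW}
The group $\cA$ is generated by the permutations and inversions of the elements of $X$, together with the $W_e(v)$ for $e \in E$ and basis elements $v \neq |e|$.
\end{theorem}

The set $S_K$ consists of those generators $W_e(v)$ for which $e$ or $v$ lies in $Y$. Let $H \leq \cK$ be the subgroup generated by $S_K$, and let $P$ be the subgroup generated by the remaining generators in Theorem \ref{thm:JW}.

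\begin{lemma}\label{lem:contains}
The group $H$ contains $W_y(w)$ for all $y \in Y$ and $w \in F_y$. It also contains $W_d(w)$ for all $d \in X^{\pm1} \cup Z$ and $w \in N \cap F_d$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mult}. For the second, write $w$ as a word in the basis of $F_d$. Deleting the letters in $Y$ leaves a word representing $1$. So by moving the letters in $X \cup Z$ to the right, we can write $w$ as a product of elements $uy^{\pm1}u^{-1}$ with $y \in Y$ and $u \in F_d \cap \Span{X,Z}$. By \eqref{eq:mult}, it is enough to treat $w=uyu^{-1}$. In this case \eqref{eq:nat} gives $W_d(w)=W_y(u)\,W_d(y)\,W_y(u)^{-1} \in H$.
\end{proof}

\begin{lemma}\label{lem:normal}
The group $P$ normalizes $H$.
\end{lemma}

\begin{proof}
Conjugation by a permutation or inversion of $X$ permutes $S_K^{\pm1}$. The other generators of $P$ and their inverses have the form $\sigma=W_d(v)$, with $d \in X^{\pm1} \cup Z$ and $v \in (X \cup Z)^{\pm1}$. We must show that $\sigma\tau\sigma^{-1} \in H$ for each $\tau=W_e(w) \in S_K$. Note that $w \in Y$ unless $e \in Y$. We use Lemma \ref{lem:contains} in each of three cases.

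\smallskip\noindent
\textbf{Case 1:} $e \in Y$. Here $\sigma$ fixes $e$ and preserves $F_e$, so $\sigma\tau\sigma^{-1}=W_e(\sigma(w)) \in H$ by \eqref{eq:nat}.

\smallskip\noindent
\textbf{Case 2:} $|e|=|d|$. If $e=d$, then $\sigma\tau\sigma^{-1}=W_d(v^{-1}wv) \in H$ by \eqref{eq:mult}. If $e=d^{-1}$, then $\sigma$ and $\tau$ multiply $d$ on opposite sides, and they commute.

\smallskip\noindent
\textbf{Case 3:} $e \notin Y$ and $|e| \neq |d|$. Here $\tau$ fixes $d$ and preserves $F_d$, so we may apply \eqref{eq:nat} with the roles of $\sigma$ and $\tau$ reversed:
\[
\tau^{-1}\sigma\tau\sigma^{-1}=W_d(\tau^{-1}(v))\,W_d(v^{-1})=W_d\bigl(v^{-1}\tau^{-1}(v)\bigr).
\]
Since $\tau \in \cK$, we have $v^{-1}\tau^{-1}(v) \in N \cap F_d$. Hence $\sigma\tau\sigma^{-1} \in \tau H=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Theorem \ref{thm:JW} and Lemma \ref{lem:normal} give $\cA=HP$. Since $H \leq \cK$, it follows that $\cK=H\,(P \cap \cK)$. Every element of $P$ fixes $Y$ pointwise and preserves $\Span{X,Z}$, and the latter group maps isomorphically onto $F/N$. Therefore $P \cap \cK=1$ and $\cK=H$.
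\end{proof}

\end{document}
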